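\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{exa}{Example}
\def\obs{{\flushleft\bf Remark. }}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\sm{\smallsetminus}
\def\Rm{\mathrm{Rm}}
\def\Ric{\mathrm{Ric}}
\def\Oi{O_\infty}

\begin{document}

\title{A Classification Theorem for Twistor Spinors with Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth Riemannian spin manifold or orbifold of odd dimension carrying a non-trivial twistor spinor with a zero is conformally flat. In even dimensions such a space is conformally flat or has at most two independent twistor spinors. Neither statement needs compactness. We then classify the compact examples. Apart from sphere quotients and two classes in dimensions $4$ and $8$, they are the one-point compactifications of crepant modifications of $\C^m/\Gamma$ and of certain quotients of these by involutions. This answers, for smooth metrics, the questions left open by Belgun, Ginoux and Rademacher.

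\medskip
\noindent 2020 {\it Mathematics Subject Classification}: Primary 53C27, Secondary 53C18, 53C25, 53C29, 57R18.

\medskip
\noindent{\it Keywords:} Twistor spinors, orbifolds, ALE spaces, holonomy.
\end{abstract}

\maketitle

\section{Introduction}

The twistor equation is a conformally covariant first order equation for a spinor field $\phi$ on a Riemannian spin manifold $(N,\hat g)$. If a non-trivial solution has a zero, then $g=|\phi|^{-4}\hat g$ is a Ricci-flat metric with a parallel spinor, and the zero becomes an asymptotically Euclidean end. W. K\"uhnel and H.-B. Rademacher showed that $g$ is flat or locally irreducible \cite{KR98}. This leaves four possible restricted holonomy groups: $SU(m)$, $Sp(k)$, $G_2$ and $Spin(7)$. They found examples of the first kind in all even dimensions \cite{KR97}.

By a theorem of A. Lichnerowicz \cite{Li}, the round sphere is the only compact manifold on which such a zero occurs. F. Belgun, N. Ginoux and H.-B. Rademacher \cite{BGR} showed that orbifolds give a richer theory. On a compact orbifold the zero is unique and has a singularity group of maximal order, and many examples arise by compactifying asymptotically locally Euclidean (ALE) Calabi--Yau manifolds. They left three questions open. Are there non-trivial examples of odd dimension? Are there any with more than two independent twistor spinors? Can the finite regularity which they obtain at the zero be improved?

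Our main results, Theorems \ref{local} and \ref{global}, give the following answers for smooth metrics which are not conformally flat.
\begin{enumerate}
\item A non-trivial twistor spinor can vanish only in even dimensions. This is a local fact, so it also applies to non-compact manifolds.
\item If one such spinor has a zero, there are at most two independent twistor spinors. There are exactly two unless $8$ divides the dimension.
\item In dimensions $2m\ne4,8$, a compact example is given by a finite group $\Gamma\subset SU(m)$, a crepant modification of $\C^m/\Gamma$, a K\"ahler class and, if $4$ divides $m$, possibly an antiholomorphic involution. Conversely, all the resulting ALE spaces have real-analytic conformal compactifications.
\end{enumerate}

The first two statements come from the leading term of the curvature of a Ricci-flat end. Its Fourier transform rules out $Sp(k)$ for $k\ge2$. Its parity under $y\mapsto-y$ rules out a smooth compactification in odd dimensions, for every holonomy group (Theorem \ref{parity}). We also prove a global rigidity theorem that needs no regularity at the added point (Theorem \ref{euler}).

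Several ingredients are due to others. The analyticity in even dimensions $n\ge6$ is essentially a theorem of Beig and Chru\'sciel on static vacuum metrics \cite{BC}, and we repeat their argument. They ask what happens in odd dimensions. See \cite{Kr,TV,CLW} for dimension $4$ and \cite{AV} for another approach. The failure of smoothness in odd dimensions is reminiscent of a result of Hollands and Wald on null infinity \cite{HW}. For complete smooth ALE K\"ahler manifolds, the description by resolutions and the absence of $Sp(k)$ are known \cite{Jo,HL,HRS}. Section \ref{sec:kahler} adapts those arguments to non-isolated singularities.

Two things are not achieved here. In dimension $8$ we do not parametrize the spaces with holonomy $Spin(7)$. If the metric is allowed to be only finitely differentiable at the zero, we exclude all odd-dimensional ALE examples except possibly those of dimension $7$ whose group leaves no line invariant (Corollary \ref{g2}).

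\section{Ricci-flat ends}\label{sec:ends}

Throughout, $n\ge3$ and metrics are $C^\infty$ in orbifold charts. The orbifolds $M$ and $N$ are connected, effective and oriented, and $\Gamma_q$ is the singularity group of a point $q$. For spin orbifolds we refer to \cite{BGR}. The holonomy group of an orbifold is that of its regular part. Ricci-flat metrics are real-analytic. Their restricted holonomy can therefore be computed on any connected open set, and parallel objects on the regular part extend across the singular set.

Let $E=\{y\in\R^n: \rho=|y|>R\}$, where $R$ is increased whenever convenient. We write $f=\Oi(\rho^a)$ if $\partial^\alpha f=O(\rho^{a-|\alpha|})$ for all $\alpha$. The Euclidean metric is $\delta$, and its Laplacian is $\Delta$.

\begin{defi}
An {\em AE end} is a metric $g$ on $E$ with $g-\delta=\Oi(\rho^{-\tau})$ for some $\tau>0$. An {\em ALE orbifold} with group $\Gamma$ is a complete Riemannian orbifold which, outside a compact set, is the quotient of an AE end by a finite group $\Gamma\subset SO(n)$ of isometries. The action need not be free.
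\end{defi}

We use three standard facts; see \cite{Ba} for the first.
\begin{itemize}
\item[(A)] If $a\notin\Z$ and $f=\Oi(\rho^{a-2})$, then $\Delta v=f$ has a solution $v=\Oi(\rho^a)$ near infinity. The same holds for the Laplacian $\Delta_g$ of an AE end.
\item[(B)] A harmonic function on $E$ is the sum of an entire harmonic function and a convergent series of terms
$$P(\partial)\rho^{2-n}=c_\ell\,P(y)\,\rho^{2-n-2\ell},\qquad c_\ell\ne0,$$
where $P$ is a homogeneous harmonic polynomial of degree $\ell$. By this formula, a polynomial $Q(\xi)$ satisfies $Q(\partial)\rho^{2-n}=0$ if and only if it is divisible by $\xi\cdot\xi=\sum\xi_i^2$.
\item[(C)] A parallel tensor $A$ on an AE end tends to a constant tensor $A_\infty$, since $\partial A=O(\rho^{-1-\tau})$.
\end{itemize}

\begin{lem}\label{lead}
Let $g$ be a Ricci-flat AE end which is not flat. Then there is a non-zero homogeneous harmonic polynomial $P$, of some degree $\ell$ and with values in $\Lambda^2\R^n\otimes\Lambda^2\R^n$, such that
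$$\Rm=F+\Oi(\rho^{2-n-\ell-\varepsilon}),\qquad F=P(\partial)\rho^{2-n},$$
for some $\varepsilon>0$.
\end{lem}

\begin{proof}
Let $T$ be the vector of the components $R_{ijkl}$. The identity $\nabla^*\nabla\Rm=\Rm*\Rm$ for Ricci-flat metrics reads
\begin{equation}\label{eq:T}
g^{ab}\partial_a\partial_bT=\Oi(\rho^{-1-\tau})\,\partial T+\Oi(\rho^{-2-\tau})\,T.
\end{equation}
By rescaled interior estimates, $T=O(\rho^{-a})$ implies $T=\Oi(\rho^{-a})$. Let $d\ge2+\tau$ be the supremum of these exponents $a$.

Suppose $d=\infty$. The Kelvin transform $\tilde T(x)=|x|^{2-n}T(x/|x|^2)$ is then smooth and vanishes to infinite order at $0$. From (\ref{eq:T}) we get
$$|a^{ij}\partial_i\partial_j\tilde T|\le C\big(|x|^{\tau-1}|\partial\tilde T|+|x|^{\tau-2}|\tilde T|\big),$$
with real scalar coefficients satisfying $a^{ij}=\delta^{ij}+O(|x|^\tau)$ and $\partial a^{ij}=O(|x|^{\tau-1})$. These are the hypotheses of the strong unique continuation theorem \cite[Theorem 17.2.6]{Ho}, whose Carleman estimate applies to vector-valued functions by summing over the components. So $\tilde T=0$ near $0$, and $g$ is flat by analyticity. This contradiction shows that $d<\infty$.

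Choose $a<d$ with $a+\tau>d$ and $a+\tau\notin\Z$. Then $\Delta T=\Oi(\rho^{-a-\tau-2})$. By (A), $T=H+\Oi(\rho^{-a-\tau})$ with $H$ harmonic and decaying. By the definition of $d$, we have $H\ne0$, and the first non-zero term $F$ of its expansion (B) has degree $-d$.
\end{proof}

The irreducibility in the next statement goes back to \cite{KR98}.

\begin{prop}\label{hol}
The holonomy group of a non-flat Ricci-flat AE end is $SO(n)$, $SU(n/2)$, $G_2$ or $Spin(7)$.
\end{prop}

\begin{proof}
Fix indices $k,l$ such that the $2$-form $\alpha(\xi)=P_{\cdot\cdot kl}(\xi)$ is a non-zero polynomial. Being harmonic, it does not vanish identically on the irreducible cone $\mathcal C=\{\xi\in\C^n:\xi\cdot\xi=0\}$.

The leading term of the second Bianchi identity is $dF_{\cdot\cdot kl}=0$. By (B), this means that $\xi\wedge\alpha(\xi)=0$ on $\mathcal C$. For generic $\xi\in\mathcal C$ we thus have $\alpha(\xi)=\xi\wedge\eta\ne0$ for some $\eta$. As an endomorphism of $\C^n$, this has a two-dimensional image $\Pi$ containing $\xi$.

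A parallel endomorphism $A$ commutes with the curvature. Hence $A_\infty$ commutes with $\alpha(y)$ for real $y$, and so with $\alpha(\xi)$. In particular it preserves $\Pi$.

If the holonomy is reducible, let $A$ be a non-trivial parallel orthogonal projection. For generic $\xi$, both $\xi_1=A_\infty\xi$ and $\xi_2=\xi-\xi_1$ are non-zero. They span $\Pi$, so $\alpha(\xi)$ is a multiple of $\xi_1\wedge\xi_2$. It then anticommutes with $2A_\infty-1$, a contradiction.

If $n\ge8$ and the holonomy lies in $Sp(n/4)$, let $I,J,K$ be the limits of the parallel complex structures. Take $\xi=e+ie'$, where $e,e'$ are unit vectors in orthogonal quaternionic lines. Then $\xi\in\mathcal C$, and $\xi,I\xi,J\xi,K\xi$ are linearly independent. The same holds for generic $\xi\in\mathcal C$. But these four vectors lie in $\Pi$, again a contradiction.

Since $E$ is simply connected, the claim follows from Berger's list for Ricci-flat metrics \cite[Chapter 10]{Be}.
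\end{proof}

\section{A rigidity theorem for ALE orbifolds}\label{sec:euler}

We recall the consequence of Bishop's inequality for orbifolds on which \cite{BGR} rests.

\begin{prop}\label{bishop}{\em (\cite{Bo}, \cite[Section 5]{BGR})}
Let $M$ be an ALE orbifold with group $\Gamma$ and $\Ric\ge0$. Then $\#\Gamma_q\le\#\Gamma$ for all $q\in M$. If equality holds at some point, $M$ is flat.
\end{prop}

An Euler characteristic can force the equality case.

\begin{thrm}\label{euler}
Let $M$ be an ALE orbifold with group $\Gamma$ and $\Ric\ge0$. Let $V\subset\R^n$ be the subspace fixed by all elements of odd order in $\Gamma$. If $\dim V$ is odd, then $M$ is flat.
\end{thrm}

\begin{proof}
The elements of odd order generate a normal subgroup $K\subset\Gamma$, whose index is a power $2^a$ of $2$. A subgroup of $\Gamma$ isomorphic to $K$ is generated by elements of odd order, so it equals $K$.

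Let $Y$ be the set of pairs $(q,(H))$, where $q\in M$ and $(H)$ is a conjugacy class of subgroups $H\subset\Gamma_q$ with $H\simeq K$ and $\dim(\R^n)^H=\dim V$. This is a variant of the usual twisted sectors. Over a linear chart $U/\Gamma_q$, it is the disjoint union of the quotients $U^H/N(H)$, where $N(H)$ is the normalizer of $H$ in $\Gamma_q$. So $Y$ is an orbifold of odd dimension $\dim V$, possibly disconnected, ineffective or non-orientable, with singularity groups $N(H)$. The projection $Y\to M$ is proper. By the first paragraph, the part of $Y$ over the end of $M$ is $(V\cap E)/\Gamma$.

Cutting off this end leaves a compact orbifold $Y_0$ with boundary $S(V)/\Gamma$, where $S(V)$ is a sphere of even dimension. Triangulate $Y_0$ so that the singularity group $G_\sigma$ is constant on each open simplex $\sigma$. The orbifold Euler characteristic is
$$\chi(Y_0)=\sum_\sigma\frac{(-1)^{\dim\sigma}}{\#G_\sigma}.$$
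It vanishes for closed orbifolds of odd dimension \cite{Sa}. (To reduce to the case treated there, divide out the ineffective kernel on each component and pass to the orientation cover.) Applied to the double of $Y_0$, this gives $\chi(Y_0)=\frac12\chi(\partial Y_0)=1/\#\Gamma$, that is,
$$\sum_\sigma\frac{(-1)^{\dim\sigma}}{\#G_\sigma/\#K}=\frac1{2^a}.$$
The denominators on the left are integers, so one of them is divisible by $2^a$. At the corresponding point $q$ we have $\#\Gamma_q\ge\#G_\sigma\ge\#\Gamma$. Now apply Proposition \ref{bishop}.
\end{proof}

\begin{cor}\label{g2}
Let $M$ be an odd-dimensional ALE spin orbifold with a non-zero parallel spinor. Then $M$ is flat, except possibly if $n=7$ and $\Gamma$ leaves no line invariant.
\end{cor}

\begin{proof}
If $M$ is not flat, Proposition \ref{hol} gives $n=7$. The spinor defines a parallel $G_2$-structure, and $\Gamma\subset G_2$ by (C). If $\Gamma$ leaves a line invariant, its elements of odd order fix that line pointwise, so $V\ne0$. The space $\R\oplus V$ is a subalgebra of the octonions. Hence $\dim V\in\{1,3,7\}$, and Theorem \ref{euler} applies.
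\end{proof}

\obs The cross product turns an invariant plane into an invariant line. For the remaining groups, $\R^7$ is therefore irreducible or the sum of irreducible subspaces of dimensions $3$ and $4$.

\section{Conformal inversion and the parity of the dimension}\label{sec:conf}

We use the inversion $x=y/\rho^2$. Its differential is $\partial x/\partial y=\rho^{-2}S$, where
$$S=1-2yy^T/\rho^2=1-2xx^T/|x|^2.$$
The reflection $S$ is an even function of $y$, homogeneous of degree $0$.

\begin{thrm}\label{parity}
Let $\hat g$ be a smooth metric and $\sigma$ a smooth function near a point $p$ of an $n$-manifold. Assume that $\sigma=0$, $d\sigma=0$ and $\mathrm{Hess}\,\sigma=2\hat g$ at $p$. Then $g=\sigma^{-2}\hat g$ is an AE end in inverted normal coordinates. If $g$ is Ricci-flat and not flat, then $n$ is even.
\end{thrm}

\begin{proof}
Let $x$ be normal coordinates at $p$. By Taylor's formula, $\sigma\rho^2=1+\Oi(\rho^{-1})$. In the coordinates $y$ we therefore have
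$$g=\sigma^{-2}\rho^{-4}\,\hat g_x(S\cdot,S\cdot)=\delta+\Oi(\rho^{-1}).$$
Let $g$ be Ricci-flat and not flat. Its curvature equals its Weyl tensor, which as a $(0,4)$-tensor is $\sigma^{-2}$ times the Weyl tensor $W$ of $\hat g$. Thus
\begin{equation}\label{eq:weyl}
\Rm_y=\sigma^{-2}\rho^{-8}\,W_x(S\cdot,S\cdot,S\cdot,S\cdot).
\end{equation}
By Lemma \ref{lead}, $W$ does not vanish to infinite order at $p$. Let $W^{(k)}$ be its first non-zero Taylor term, a homogeneous polynomial of degree $k$. Comparing the leading terms in (\ref{eq:weyl}) and in Lemma \ref{lead}, we find
$$\rho^{-4-2k}\,W^{(k)}_y(S\cdot,S\cdot,S\cdot,S\cdot)=c_\ell\,P(y)\,\rho^{2-n-2\ell}\not\equiv0.$$
The degrees of homogeneity agree, so $k+4=n-2+\ell$. Under $y\mapsto-y$ the two sides are multiplied by $(-1)^k$ and $(-1)^\ell$, so $k-\ell$ is even. Hence $n=k-\ell+6$ is even.
\end{proof}

\obs No spinor is involved here. In the language of \cite{Go}, a connected smooth almost Einstein Riemannian manifold of odd dimension with an isolated scale singularity is conformally flat.

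\medskip
In even dimensions there is no obstruction.

\begin{prop}\label{analytic}{\em (cf. \cite{BC,TV})}
If $n=2m$, the conformal class of a $\Gamma$-invariant Ricci-flat AE end extends real-analytically and $\Gamma$-equivariantly over the point at infinity.
\end{prop}

\begin{proof}
We may take $\tau\in(0,1)$ irrational. By (A), adding terms $\Oi(\rho^{1-\tau})$ to the coordinates makes them $g$-harmonic. Averaging keeps them $\Gamma$-equivariant. For $h=g-\delta$, the equation $\Ric=0$ becomes
\begin{equation}\label{eq:h}
g^{ab}\partial_a\partial_bh=B(h)(\partial h,\partial h),
\end{equation}
where $B(h)$ is bilinear and depends analytically on $h$. If $h=\Oi(\rho^{-a})$ with $a>0$ irrational, then (A) and (B) give $h=\Oi(\rho^{-2a})+\Oi(\rho^{2-n})$. After finitely many steps, $h=\Oi(\rho^{2-n})$.

Let $m\ge3$. Put $s=|x|^2$ and $h=s^{m-1}f(x)$, so that $\partial_x^\alpha f=O(|x|^{-|\alpha|})$. We have $\Delta_yh=s^{m+1}\Delta_xf$ and
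$$\frac{\partial h}{\partial y^a}=s^{m-1}U_af,\qquad U_a=s\frac\partial{\partial x^a}-2x^ax^b\frac\partial{\partial x^b}-(n-2)x^a.$$
Since $g^{-1}=\delta-(\delta+h)^{-1}h$, equation (\ref{eq:h}) turns into
\begin{equation}\label{eq:f}
\Delta_xf=s^{m-3}\Big[\big((\delta+h)^{-1}f\big)^{ab}U_aU_bf+B(h)(Uf,Uf)\Big].
\end{equation}
The right-hand side is $O(|x|^{n-4})$ with gradient $O(|x|^{n-5})$, so it is Lipschitz. As $f$ is bounded, it extends over $0$ as a $C^{2,\alpha}$ solution. Near $0$, (\ref{eq:f}) is an analytic elliptic system, so $f$ is analytic \cite{Mo}. In the coordinates $x$,
$$\rho^{-4}g=\delta+ShS=\delta+s^{m-3}(sS)f(sS).$$
This is analytic, because $sS$ is a polynomial.

Let $m=2$. By (A) there is a $\Gamma$-invariant $g$-harmonic function $G=\rho^{-2}+\Oi(\rho^{-7/2})$. The metric $\hat g=G^2g$ is scalar-flat and Bach-flat, so its Ricci tensor $r$ satisfies $\hat\nabla^*\hat\nabla r=\widehat\Rm*r$ for $x\ne0$. Moreover $\partial_x^\alpha(\hat g-\delta)=O(|x|^{3/2-|\alpha|})$. Hence $\hat g\in W^{2,6}$ and $r\in W^{1,2}$, and the equation holds weakly across $0$. In $\hat g$-harmonic coordinates the pair $(\hat g,r)$ solves an analytic elliptic system. It is smooth by elliptic regularity and analytic by \cite{Mo}. The group $\Gamma$ acts by isometries of $\hat g$, hence analytically.
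\end{proof}

\section{ALE K\"ahler orbifolds}\label{sec:kahler}

In this section $n=2m\ge6$. We normalize $dd^c$ so that $dd^c|z|^2$ is the Euclidean K\"ahler form, and write $dz=dz_1\wedge\dots\wedge dz_m$.

\begin{defi}
Let $\Gamma\subset SU(m)$ be finite, and let $X$ be a normal complex space with quotient singularities. A {\em crepant modification} is a proper bimeromorphic map $\pi:X\to\C^m/\Gamma$, holomorphic on $X$ and biholomorphic over the complement of $0$, such that $\pi^*dz$ extends to a nowhere vanishing holomorphic form $\Omega$ on the regular part of $X$. It is {\em non-trivial} if $\pi$ is not an isomorphism.
\end{defi}

We view $X$ as an orbifold whose groups contain no complex reflections. The following result is stated in \cite{HL} for the universal cover of an end of a complete manifold. Its proof uses only that cover.

\begin{prop}\label{hl}{\em (\cite[Lemmas 2.1--2.3]{HL})}
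A K\"ahler AE end with $m\ge3$ and $\tau>m-1$ has holomorphic coordinates $z$ near infinity with $C^{-1}\rho\le|z|\le C\rho$.
\end{prop}

\begin{thrm}\label{kahler}
The ALE orbifolds with holonomy $SU(m)$, $m\ge3$, are exactly the non-trivial crepant modifications endowed with a Ricci-flat K\"ahler form $\omega=dd^c|z|^2+\Oi(|z|^{-\tau})$, $\tau>0$. Each K\"ahler class on a crepant modification contains exactly one such form.
\end{thrm}

\begin{proof}
{\it The complex structure.} Let $M$ be ALE with holonomy $SU(m)$, and let $\Omega$ be a parallel holomorphic volume form. By (C) we can identify $\R^n$ with $\C^m$ so that $\Gamma\subset SU(m)$. The proof of Proposition \ref{analytic} gives coordinates with $\tau=n-2$, so Proposition \ref{hl} applies. The functions $z_j$ are $g$-harmonic, and (A), (B) yield $z=Ly+\Oi(\rho^{1/2})$. Here $L$ is complex linear, and it is invertible because $|z|\ge C^{-1}\rho$. After normalizing $L=1$ and averaging, $z$ is a $\Gamma$-equivariant holomorphic AE chart. The bounded holomorphic function $\Omega/dz$ is constant, by the theorems of Hartogs and Liouville.

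The normal complex space $M$ has an exhaustion function which is strictly plurisubharmonic outside a compact set. It is therefore a proper modification of a normal Stein space at finitely many points. By Hartogs' theorem on that space, the $\Gamma$-invariant polynomials in $z$ extend to $M$. They define a proper holomorphic map $\pi:M\to\C^m/\Gamma$, biholomorphic outside compact sets. The set $D$ of points with positive-dimensional fibre is compact and analytic, hence finite. By normality, $\pi$ is an isomorphism over the complement of $D$.

Let $\zeta=\sum z_j\partial/\partial z_j$. Invariant holomorphic forms on $\C^m$ extend to every resolution of $\C^m/\Gamma$ \cite[Lemma 1.11]{St}. So $\pi^*(\iota_\zeta dz)$ is holomorphic on the regular part of $M$. Since $\pi^*dz$ has no zeros, $\zeta$ lifts to a holomorphic vector field there, and the lift extends in orbifold charts by Hartogs' theorem. It is complete because $\pi$ is proper. Thus $D$ is invariant under dilations, and $D\subset\{0\}$. Finally, $\pi$ is not an isomorphism, by Proposition \ref{bishop}.

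{\it Existence.} Let $\omega$ be a K\"ahler form on a crepant modification $X$. As $m\ge3$, both $H^2(\C^m\sm\{0\},\R)$ and $H^1(\C^m\sm\{0\},\mathcal O)$ vanish. So $\omega=dd^cu$ on $\C^m\sm\{0\}$, with $u$ invariant under $\Gamma$. Let $\kappa$ be a radial cut-off function equal to $1$ for $|z|\le2$ and to $0$ for $|z|\ge3$. Choose a smooth function $w$ of $\log|z|^2$ which vanishes for $|z|\le1$, has $w',w''>0$ for $|z|>1$, and equals $|z|^2+\mathrm{const}$ near infinity. If $w'$ and $w''$ are large on $2\le|z|\le3$, then
$$\omega_0=\omega+dd^c\big((\kappa-1)u+w\big)$$
is K\"ahler, and Euclidean near infinity. There is a compactly supported $f$ such that $e^f\omega_0^m$ is a constant multiple of $\Omega\wedge\bar\Omega$.

Following Joyce \cite[Chapter 8]{Jo} (see also \cite{Fa}), we solve
$$\omega_t^m=e^{tf}\omega_0^m,\qquad\omega_t=\omega_0+dd^cv_t,\qquad 0\le t\le1,$$
by the continuity method in the weighted H\"older spaces $C^{k,\alpha}_{-\beta}$, with $m-1<\beta<n-2$. None of the steps needs the singularities to be isolated. Openness holds because $\rho^{-\beta}$ is a barrier at infinity, so that the Laplacian maps $C^{k+2,\alpha}_{-\beta}$ isomorphically to $C^{k,\alpha}_{-\beta-2}$. The Euclidean Sobolev inequality holds on $E/\Gamma$, and hence on $X$. Together with
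$$\int\big|\nabla|v_t|^{r/2}\big|^2\le Cr\int|e^{tf}-1|\,|v_t|^{r-1},\qquad r\ge2,$$
it bounds $\sup|v_t|$ by Moser iteration. Yau's second order estimate is a maximum principle argument and the higher estimates are local, so they can be carried out in charts.

It remains to obtain uniform decay. On $E$, the function $v_t$ tends to $0$ and solves
$$d\Big(d^cv_t\wedge\sum_j\omega_0^j\wedge\omega_t^{m-1-j}\Big)=0.$$
This equation is uniformly elliptic and in divergence form. Comparison with its Green function gives $|v_t|\le C\rho^{2-n}$, and rescaled interior estimates give the weighted bounds. Thus $\omega_1$ exists. If $\pi$ is non-trivial, $X$ contains a compact subvariety of positive dimension, so $\omega_1$ is not exact. By Lemma \ref{flat} below it is not flat, and its holonomy is $SU(m)$ by Proposition \ref{hol}.

{\it Uniqueness.} Let $\omega'$ be another solution in the same class. The function $\log(\omega'^m/\omega_1^m)$ is pluriharmonic and tends to $0$, so it vanishes. Quotient singularities are rational, so $H^1(X,\mathcal O)=0$ and $\omega'=\omega_0+dd^cv$. Take $\tau\in(0,1)$ irrational. By (A) and (B), $v=H+\Oi(\rho^{2-\tau})$ on $E$, with $H$ entire, harmonic and $\Gamma$-invariant. The coefficients of $dd^cH$ are harmonic and decay, so $H$ is pluriharmonic. We subtract $\pi^*H$ from $v$.

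The Monge--Amp\`ere equation now gives $\Delta v=\Oi(\rho^{-2\tau})$. After subtracting an invariant affine function, $v=\Oi(\rho^{2-2\tau})+\Oi(\rho^{2-n})$. Repeating this step, we arrive at a potential $v$ which tends to $0$. Then $v=v_1$ by the maximum principle.
\end{proof}

We used the following elementary fact.

\begin{lem}\label{flat}
A flat ALE orbifold is isometric to $\R^n/\Gamma$.
\end{lem}

\begin{proof}
A complete flat orbifold is a quotient $\R^n/G$ by a discrete group of isometries. If $G$ has at least $j$ elements, the asymptotic volume ratio is at most $1/j$. So $G$ is finite and has a fixed point, and the orbifold coincides with its asymptotic cone.
\end{proof}

\section{Main results}\label{sec:main}

A spinor field $\phi$ on $(N,\hat g)$ is a {\em twistor spinor} if $\nabla_X\phi+\frac1nX\cdot D\phi=0$ for all $X$, where $D$ now denotes the Dirac operator. We need the following facts from \cite{BFGK}, \cite{KR98} and \cite[Section 4]{BGR}.

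For $\sigma>0$, the map $\phi\mapsto\sigma^{-1/2}\phi$ identifies the twistor spinors of $\hat g$ with those of $\sigma^{-2}\hat g$. The pair $(\phi,D\phi)$ is parallel for a linear connection, and so a twistor spinor extends over an isolated point at which the metric is smooth. On a Ricci-flat space, $D\phi$ is itself parallel. Finally, let $\phi\not\equiv0$ have a non-empty zero set $Z$, and put $\sigma=|\phi|^2$. Then $Z$ is discrete, $\mathrm{Hess}\,\sigma$ is a positive multiple of $\hat g$ at each zero, and $\sigma^{-1/2}\phi$ is parallel on the Ricci-flat orbifold
$$(M,g)=(N\sm Z,\ \sigma^{-2}\hat g).$$

\begin{thrm}\label{local}
Let $(N,\hat g)$ be a Riemannian spin orbifold of dimension $n\ge3$, not necessarily complete, which is not conformally flat. Suppose that a non-trivial twistor spinor has a non-empty zero set $Z$. Then $n=2m$ is even, and all twistor spinors vanish on $Z$. The dimension $t$ of the space of twistor spinors and the holonomy group of $(M,g)$ are as follows:
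\begin{enumerate}
\item $t=2$, with holonomy $SU(m)$; or
\item $t=1$ and $n\equiv0\bmod8$, with holonomy $SU(m)\rtimes\Z_2$; or
\item $t=1$ and $n=8$, with holonomy $Spin(7)$.
\end{enumerate}
\end{thrm}

\begin{proof}
The metric $g$ is not flat, so by analyticity it is not flat on any open set. Work in a chart around $p\in Z$, and scale $\phi$ so that $\mathrm{Hess}\,\sigma=2\hat g$ at $p$. By Theorem \ref{parity}, the punctured chart is an AE end and $n$ is even. Since there is a parallel spinor, Proposition \ref{hol} shows that the restricted holonomy group is $SU(m)$ or $Spin(7)$. For these two groups, Wang's list \cite{Wa} of the full holonomy groups fixing a spinor consists of the three cases above, with $t$ the number of independent parallel spinors.

It remains to show that every twistor spinor $\psi$ of $g$ is parallel (cf. \cite{KR98}). Its length is then constant, so $\sigma^{1/2}\psi$ vanishes on $Z$. Since $D\psi$ is parallel,
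$$\mathrm{Hess}\,|\psi|^2=\tfrac2{n^2}|D\psi|^2g.$$
If $D\psi\ne0$, we obtain a vector field $X$ with $\nabla X=\mathrm{Id}$. Integrating this equation along rays in the end gives $X=y+o(\rho)$, so the flow lines of $X$ through distant points run to infinity. From $\mathcal L_Xg=2g$ we get $X|\Rm|^2=-4|\Rm|^2$, while $X|X|^2=2|X|^2$. Thus $|X|^2|\Rm|$ is constant on flow lines. It tends to $0$ at infinity, so $g$ is flat. This contradiction shows that $D\psi=0$, and $\psi$ is parallel.
\end{proof}

\begin{thrm}\label{global}
Let $N$ be a compact Riemannian spin orbifold of dimension $n\ge3$ with a non-trivial twistor spinor vanishing at $p$. Then $N$ is the conformal one-point compactification of one of the following ALE orbifolds:
\begin{enumerate}
\item $\R^n/\Gamma_p$, so that $N$ is conformally equivalent to $S^n/\Gamma_p$;
\item for $n=4$, a non-flat hyperk\"ahler orbifold;
\item for $n=2m\ge6$, a non-trivial crepant modification of some $\C^m/\Gamma$, with the Ricci-flat metric of one of its K\"ahler classes;
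\item for $n\equiv0\bmod8$, the quotient of a space as in {\rm(3)} by an antiholomorphic isometric involution;
\item for $n=8$, an orbifold with holonomy $Spin(7)$.
\end{enumerate}
Conversely, every ALE orbifold of one of the types {\rm(2)--(5)} compactifies to a spin orbifold with a real-analytic conformal structure. Its twistor spinors vanish at the added point. They form a space of dimension $2$ in cases {\rm(2), (3)} and of dimension $1$ in cases {\rm(4), (5)}.
\end{thrm}

In particular, only sphere quotients occur in odd dimensions.

\begin{proof}
By the main theorem of \cite{BGR}, $p$ is the only zero. So $(M,g)$ is ALE with group $\Gamma_p$, by Theorem \ref{parity}. It determines $N$ up to conformal equivalence. Indeed, an isometry of ends lifts to a homeomorphism of charts which is conformal away from one point, and such a map is smooth \cite{LF}.

If $g$ is flat, Lemma \ref{flat} gives (1). Otherwise we apply Theorem \ref{local}. Holonomy $SU(m)$ gives (2) or, by Theorem \ref{kahler}, (3). Holonomy $Spin(7)$ gives (5). If the holonomy is $SU(m)\rtimes\Z_2$, the two local parallel complex structures $\pm J$ define a connected orbifold double cover $M'$ with holonomy $SU(m)$. Its deck transformation is antiholomorphic. If $M'$ had two ends, it would split off a line \cite{BZ}, contradicting irreducibility. So $M'$ is ALE, and Theorem \ref{kahler} gives (4).

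Conversely, let $M$ be of one of the types (2)--(5). In case (4) we can choose the phase of $\Omega$ so that the involution maps $\Omega$ to $\bar\Omega$. In every case the holonomy group is then one of those in Theorem \ref{local}. It lifts isomorphically to a subgroup of $Spin(n)$ fixing a spinor \cite{Wa}, so $M$ has a spin structure with a parallel spinor $\psi\ne0$.

Proposition \ref{analytic} provides the compactification $N=M\cup\{p\}$. Choose a smooth metric $\hat g=\sigma^2g$ in its conformal class. The punctured chart at $p$ is simply connected, so its spin structure is the restriction of the one on the whole chart. Each element of $\Gamma_p$ has exactly two lifts to either structure. Hence the lifted action of $\Gamma_p$ extends, and $N$ is spin. The twistor spinor $\sigma^{1/2}\psi$ extends over $p$, and it vanishes there since $\sigma\to0$. The remaining assertions follow from Theorem \ref{local}.
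\end{proof}

\obs In case (2) all singularities are isolated. If $p$ is the only one, $M$ is one of the spaces classified by Kronheimer \cite{Kr}. The converse part of the theorem shows that all the examples in \cite[Section 6]{BGR} have real-analytic conformal structures.

\section{Examples}\label{sec:examples}

We finish by showing that the zero need not be an isolated singularity, and that case (4) occurs in every dimension allowed.

\begin{exa}\rm\label{ex:weights}
Let $m\ge3$, and let $a_1,\dots,a_m$ be positive integers with greatest common divisor $1$ and sum $k$. Let $\Gamma=\Z_k\subset SU(m)$ act with weights $a_j$. Put
$$X=\big((\C^m\sm\{0\})\times\C\big)/\C^*,$$
where $\C^*$ acts with weights $(a_1,\dots,a_m,-k)$. This orbifold is a K\"ahler quotient of $\C^{m+1}$. The map
$$\pi[w,\lambda]=(\lambda^{a_1/k}w_1,\dots,\lambda^{a_m/k}w_m)\in\C^m/\Gamma$$
is a non-trivial crepant modification. For instance, in the chart $w_1=1$ we have $\pi^*dz=\frac{a_1}k\,d\lambda\wedge dw_2\wedge\dots\wedge dw_m$. Theorem \ref{global} gives a compact orbifold with exactly two independent twistor spinors.

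For weights $(1,\dots,1)$, the metric on $X$ is Calabi's, and we recover the examples of \cite{KR97,BGR}. For weights $(1,1,2)$, the element of order two in $\Gamma=\Z_4$ fixes a complex line. The common zero of the twistor spinors is then a non-isolated singular point.
\end{exa}

\begin{exa}\rm
Let $4$ divide $m$, and take Calabi's metric in Example \ref{ex:weights}. Its K\"ahler potential depends only on $|z|$. The map
$$\iota(z)=(\bar z_2,-\bar z_1,\dots,\bar z_m,-\bar z_{m-1})$$
normalizes $\Z_m$ and has square $-1\in\Z_m$. It therefore induces an antiholomorphic isometric involution of $X$. For $m=4$ the quotient was introduced by Joyce \cite[Section 15.1]{Jo}. The compactification of $X/\iota$ has, up to scale, exactly one twistor spinor. The singularity group of its zero has order $2m$.
\end{exa}

\end{document}
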